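\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\II}{\mathcal I}

\title{Smaller universal point sets for planar three-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct a set of $O(n\,2^{c\sqrt{\log n}}\log^8 n)$ points, with $c=1.2422\ldots$, that supports a straight-line embedding of every $n$-vertex planar 3-tree, and in fact of every $n$-vertex planar graph. The best previous constant in the exponent was $\sqrt2$. For planar graphs of treewidth at most three and maximum degree at most $t$, we show that $n\,2^{O(\sqrt{\log t})}(\log n)^{O(\log\log t)}$ points suffice. For bounded degree this is $n\,\mathrm{polylog}\,n$.
\end{abstract}

\section{Introduction}

A finite set $P\subset\mathbb R^2$ is \emph{$n$-universal} for a class of planar graphs if each $n$-vertex member of the class can be drawn with its vertices at distinct points of $P$ and its edges as noncrossing segments. Fulek and T\'oth~\cite{FT} found such a set of size $O(n^{3/2}\log n)$ for planar 3-trees. Gordon~\cite{Gor} recently obtained $O(n\,2^{\sqrt{2\log n}}\log n)$ points for all planar graphs, which is also the best known bound for planar 3-trees. (Logarithms are to base 2.) We improve this in two ways. First, we save a factor of $2^{\Omega(\sqrt{\log n})}$ without any assumption on the graph. Throughout the paper,
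\[
\lambda=1+1/\sqrt2,\qquad c=\sqrt{2\log\lambda}=1.2422\ldots
\]

\begin{theorem}\label{thm:all}
For every $n\ge2$, there is a point set of size $O(n\,2^{c\sqrt{\log n}}\log^8n)$ that is $n$-universal for planar 3-trees, and even for all planar graphs.
\end{theorem}

Second, for planar 3-trees the factor $2^{O(\sqrt{\log n})}$ is needed only when some edge lies in many triangles.

\begin{theorem}\label{thm:short}
For all $n,t\ge4$, there is a point set of size
\[
n\,2^{O(\sqrt{\log t})}\,(\log n)^{O(\log\log t)}
\]
that is $n$-universal both for planar 3-trees in which every edge lies in at most $t$ triangles, and for planar graphs of treewidth at most three and maximum degree at most $t$. The implied constants are absolute.
\end{theorem}

A \emph{planar 3-tree} arises from a plane triangle by repeatedly placing a vertex in a bounded face and joining it to the three corners of that face. The subgraphs of planar 3-trees are exactly the planar graphs of treewidth at most three~\cite{KV}. Theorem~\ref{thm:short} gives $n\,\mathrm{polylog}\,n$ points for those of bounded degree, and $n\,2^{o(\sqrt{\log n})}$ points whenever the degree is $n^{o(1)}$.

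\paragraph{Related previous work.}
The grid drawings of de~Fraysseix, Pach and Pollack~\cite{FPP} and of Schnyder~\cite{Sch} give universal sets of quadratic size. Bannister, Cheng, Devanny and Eppstein~\cite{BCDE} reduced the problem to superpatterns for 213-avoiding permutations. They obtained $n^2/4-\Theta(n)$ points in general, and $n\,\mathrm{polylog}\,n$ points for bounded pathwidth. Gordon~\cite{Gor} built small superpatterns from families of intervals. Felsner, Schrezenmaier, Schr\"oder and Steiner~\cite{FSSS} showed that a double chain of $2n-2$ points is universal for bipartite planar graphs and for planar graphs of maximum degree three. Scheucher, Schrezenmaier and Steiner~\cite{SSS} proved a lower bound of $(1.293-o(1))n$, which holds already for planar 3-trees.

Theorem~\ref{thm:all} follows Gordon's framework. He keeps the intervals along a heavy path concentric, which loses a factor of 2 on the small subtrees attached to the path. Our new step is to choose between tilted and piecewise concentric placements, and to show that the two kinds cannot both be wasteful. Theorem~\ref{thm:short} uses a different geometric recursion. It borrows the use of rapidly decreasing heights from~\cite{FT}, on both sides of a line as in~\cite{FSSS}, and a ruler sequence of capacities as in~\cite{BCDE}. Drawings of planar 3-trees with prescribed crossings along a line appear in~\cite{DDFMR}; we need a rounded version.

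\paragraph{Organization.}
Section~\ref{sec:basic} encodes planar 3-trees by ternary trees. Section~\ref{sec:all} proves Theorem~\ref{thm:all}. Section~\ref{sec:constr} constructs the point set for one level of the recursion behind Theorem~\ref{thm:short}, and Section~\ref{sec:alg} gives the embedding algorithm.

\section{Basic Properties of Planar Three-Trees}\label{sec:basic}

We encode the interior of a triangle $p_1p_2p_3$ of a plane 3-tree by a ternary tree $T$ with $|T|$ nodes. If the triangle has no interior vertex, then $T$ is empty. Otherwise its root is the interior vertex $v$ adjacent to all three corners. The edge labeled $i$ leads to the tree $T_i$ of the triangle in which $p_i$ is replaced by $v$. We write $T(G)$ for the tree of the outer triangle of $G$.

A tree $T$ \emph{fits} a geometric triangle $\tau$, with labeled corners, on a point set $P$ if $T$ is empty, or if some $v\in P$ lies in the interior of $\tau$ and each $T_i$ fits the triangle obtained by replacing the $i$th corner with $v$. If $T(G)$ fits $\tau$, we obtain a straight-line embedding of $G$.

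We allow one corner to be $N^+$ or $N^-$, the point at infinity in the upward or downward direction, with homogeneous coordinates $(0,\pm1,0)$. The interior of a triangle consists of the positive combinations of three independent vectors. Hence fitting is preserved by invertible linear maps of the homogeneous coordinates. It is also \emph{stable}: the same points of $P$ work after a sufficiently small perturbation of the corners.

\paragraph{Runs.}
A \emph{segment} of $T$ is a downward path together with a label at its last node, indicating a direction in which the path continues. Thus every node of a segment has one outgoing label and two \emph{side subtrees}. The outgoing labels form the \emph{word} of the segment. The \emph{weight} of a node is one plus the total size of its side subtrees.

A \emph{run} is a downward path whose edges all have the same label. A tree is \emph{$t$-short} if no run has more than $t$ nodes. This property is preserved by taking subtrees and by permuting labels. All nodes of a run are common neighbors of two adjacent vertices. So $T(G)$ is $t$-short if every edge of $G$ lies in at most $t$ triangles. For bounded degree we use the following lemma; a related completion appears in~\cite{JJK}.

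\begin{lemma}\label{lem:complete}
Every planar graph $H$ with $n\ge3$ vertices, treewidth at most three and maximum degree at most $\Delta$ is a subgraph of a planar 3-tree $G$ such that $T(G)$ is $(4\Delta+6)$-short and has at most $2n$ nodes.
\end{lemma}
\begin{proof}
By~\cite{KV}, $H$ is a spanning subgraph of a planar 3-tree. We rebuild its tree recursively, retaining all edges of $H$, so that runs starting at the root have at most $4\Delta+2$ nodes and all runs have at most $4\Delta+6$ nodes.

Keep the root $a_1$, and treat each of the three maximal runs $a_1,a_2,\ldots$ as follows. Let $b,b'$ be the corners that the run does not replace. For $i\ge2$, \emph{step $i$} consists of $a_i$ and the subtrees in $a_{i-1}a_ib$ and $a_{i-1}a_ib'$, which we rebuild recursively. A step is \emph{idle} if none of its vertices is adjacent in $H$ to $b$ or $b'$. At most $2\Delta$ steps are not idle.

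Replace each maximal stretch $i+1,\ldots,j$ of at least two idle steps by the single node $a_j$, and fill the triangle $a_ia_jb$ as follows. Put $b_i=b$. For $k=i+1,\ldots,j-1$, insert $a_k$ into $a_{k-1}a_jb_{k-1}$, and then a new vertex $b_k$ into $a_ka_jb_{k-1}$. Insert one more new vertex into $a_{j-2}a_{j-1}a_j$. Every edge $a_{k-1}a_k$ with $i<k\le j$ now has two faces of its own. Put the two subtrees of step $k$ into these faces; they need no edge to the third corner.

The shortened run has at most $4\Delta+2$ nodes. The nodes inserted into $a_ia_jb$ form runs of at most three nodes. So a run that leaves a shortened run enters a rebuilt subtree at its root after at most four nodes, or ends before doing so. This gives both bounds. We added at most one vertex per step.
\end{proof}

\paragraph{Fans.}
Fix $t$. A triangle \emph{accepts} $s$ on $P$ if every $t$-short tree with fewer than $s$ nodes fits it on $P$. An \emph{$n$-fan} is a finite set $F$, symmetric about the $x$-axis, with the following property. For all positive integers $s_1,\ldots,s_m$ with sum at most $n$, there are points
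\[
z_0=(0,0),\ z_1,\ \ldots,\ z_m=(1,0)
\]
of $F$, in this order on the $x$-axis, such that each triangle $z_{i-1}z_iN^+$ accepts $s_i$ on $F$. By symmetry, so does $z_{i-1}z_iN^-$. Let $g(n)$ be the minimum size of an $n$-fan, and let $\bar g(x)=\max_{1\le s\le x}g(s)/s$.

Taking $m=1$ and applying a projective map, we obtain at most $g(n)+1$ points that support every planar 3-tree whose tree is $t$-short and has fewer than $n$ nodes.

\section{Construction of a Point Set for All Planar Graphs}\label{sec:all}

A \emph{representation} of an ordered rooted forest assigns closed intervals to its nodes. The interval of a child lies in the interior of that of its parent. The intervals of siblings, and those of the roots, are disjoint and appear in the given order. We use the following reduction.

\begin{lemma}[\cite{BCDE}, {\cite[Section~2]{Gor}}]\label{lem:reduction}
Suppose that a family of $M$ intervals contains a representation of every ordered forest with $n$ nodes. Then some permutation of length $M$ contains all 213-avoiding permutations of length $n$, and some set of $M+3$ points is $(n+3)$-universal for planar graphs.
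\end{lemma}

We view the interval $[-x,y]$ as the point $(x,y)$. A chain of nested intervals then becomes a monotone path, which must advance far enough to make room for the subtrees on either side.

\subsection{Properties of Routes}

Fix an integer $k\ge1$, put $m=\lceil c\sqrt k\rceil$, and let $1/\varepsilon\ge1$ be a power of two. An \emph{item} has a weight $0<w<2^k$, a length $0<\ell\le w$, and a \emph{vector}, which is $(\ell,0)$ for a left item and $(0,\ell)$ for a right item. Its \emph{depth} is the integer $D\ge1$ with $2^{k-D}\le w<2^{k-D+1}$.

A \emph{route} for a sequence of items is a sequence of points $q_0=(0,0),q_1,\ldots$ such that $q_i-q_{i-1}$ is at least the vector of the $i$th item in both coordinates. Its \emph{cost} is the sum of the coordinates of its last point. A \emph{cell} is a half-open square of the grid $\frac18\mathbb Z^2$.

\begin{lemma}\label{lem:route}
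There is a set $C_k\subset\mathbb R^2$ whose intersection with $[0,2^{k+1}]^2$ meets $O(m2^{k+m}\varepsilon^{-5})$ cells, such that every sequence of items of total weight less than $2^{k+1}$ has a route in $C_k$ of cost at most
\[
10\varepsilon2^k+\sum_i\ell_i\min\{3,\lambda^{D_i/m}\}.
\]
\end{lemma}
\begin{proof}
For $0\le d\le 2m$, put $b_d=2^{k-d}$ and $\Lambda_d=\varepsilon b_d\mathbb Z^2$. Note that $b_d\ge1/8$, because $k-2m>-c^2-2>-4$.

\emph{Blocks.} Lay the items consecutively on $[0,2^{k+1})$, each occupying a stretch as long as its weight. At level $d$, every item of depth at most $d$ is a block by itself. The remaining items that start in a common interval $[ib_d,(i+1)b_d)$ form an \emph{ordinary} block. They are consecutive and have total weight less than $2b_d$. There are at most $2^{d+2}$ blocks at level $d$, and deeper levels refine shallower ones. For an ordinary block, let $X$ and $Y$ be the total lengths of its left and right items.

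A \emph{basic step at level $d$} routes one block, starting at a point of $\Lambda_d$. For an item of depth at most $d$, add its vector, rounded up to $\Lambda_d$. For an ordinary block, add the vector
\[
(X+\sqrt{XY},\;Y+\sqrt{XY}),
\]
rounded up to a vector $(u,v)\in\Lambda_d\cap[0,4b_d]^2$. The items of the block can be routed along this line segment. Indeed, a left item needs a fraction $\ell/u$ of it, a right item needs a fraction $\ell/v$, and $X/u+Y/v\le1$ (where $0/0=0$).

\emph{Route $A$.} Use basic steps at level $m$. Write $\Sigma=\sum_i\ell_i$, and let $\sum'$ run over the ordinary blocks of level $m$. Rounding costs at most $2\varepsilon b_m$ per block, so
\begin{equation}\label{eq:A}
\operatorname{cost}(A)\le\Sigma+{\sum}'\,2\sqrt{XY}+8\varepsilon2^k.
\end{equation}

\emph{Route $B_j$, for $0\le j<m$.} Process the blocks of level $m$ in order. Between two blocks, the current point $(x,y)$ lies in $\Lambda_{m+j}$ and satisfies $x-y\in\varepsilon b_{m-j}\mathbb Z$.
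\begin{itemize}
\item For an item of depth at most $m-j$, add its vector, rounded up to $\Lambda_{m-j}$.
\item For an item with $m-j<D\le m$, add $(\ell,\ell)$, rounded up to $\Lambda_{m+j}$.
\item For an ordinary block, use basic steps at level $m+j$. Then increase one coordinate of the last point to restore the value that $x-y$ had before the block.
\end{itemize}
In the third case, let $Z$ be the total length of the items of depth greater than $m+j$ in the block. Apart from rounding, the basic steps add $(X+\zeta,Y+\zeta)$ for some $\zeta\le Z/2$. After the correction, the block therefore costs at most $X+Y+|X-Y|+Z$, apart from rounding. Rounding costs at most $2\varepsilon2^k$ in total in the first case, and at most $2\varepsilon b_{m+j}$ per block of level $m+j$ in the other two. Hence
\begin{equation}\label{eq:B}
\operatorname{cost}(B_j)\le\Sigma+{\sum}'\,|X-Y|+\sum_{m-j<D_i\le m}\ell_i+\sum_{D_i>m+j}\ell_i+10\varepsilon2^k.
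\end{equation}

\emph{The set $C_k$.} All points of route $A$ lie on line segments that start at a point of $\Lambda_m$ and have a vector in $\Lambda_m\cap[0,4b_m]^2$, possibly zero. For $B_j$ the same holds at level $m+j$. Moreover, the starting points then have $x-y$ within $8b_m$ of $\varepsilon b_{m-j}\mathbb Z$, since the basic steps in one ordinary block of level $m$ cost at most $4b_m+4\varepsilon b_m$. Let $C_k$ be the union of all these line segments with starting points in the nonnegative quadrant.

In $[0,2^{k+1}]^2$, route $A$ has $O(2^{2m}\varepsilon^{-2})$ possible starting points. Those of $B_j$ lie in $O(2^{m-j}/\varepsilon)$ diagonal bands, with $O(2^{m+2j}\varepsilon^{-2})$ points in each. A starting point at level $d$ carries $O(\varepsilon^{-2})$ line segments, each meeting $O(b_d)$ cells. So each of the $m+1$ kinds of routes contributes $O(2^{k+m}\varepsilon^{-5})$ cells.

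\emph{Averaging.} Let $J\in\{0,\ldots,m-1\}$ be random with
\[
\Pr[J<i]=\min\{1,\,2\lambda(\lambda^{i/m}-1)\}\qquad(i=0,1,2,\ldots).
\]
Take $A$ or $B_J$, each with probability $1/2$. Since $(X-Y)^2+4XY=(X+Y)^2$, we have
\[
2\sqrt{XY}+|X-Y|\le\sqrt2\,(X+Y).
\]
Thus, in the average of \eqref{eq:A} and \eqref{eq:B}, the length of an item of depth $D>m$ has coefficient at most
\[
\lambda+\tfrac12\Pr[J<D-m]\le\min\{3,\lambda^{D/m}\}.
\]
For $D\le m$, put $z=\lambda^{(m-D)/m}$. The coefficient is at most
\[
1+\tfrac12\Pr[J\ge m-D]=\max\{1,\tfrac32+\lambda-\lambda z\}\le\lambda/z=\lambda^{D/m},
\]
because $\lambda(z+1/z)\ge2\lambda\ge\frac32+\lambda$. Some route is no more costly than the average.
\end{proof}

\subsection{From Routes to Intervals and Points}

\begin{lemma}\label{lem:intervals}
For $n\ge2$, there are a number $\gamma\le2\cdot2^{c\sqrt{\log n}}$ and a family $\II$ of $O(\gamma n\log^8n)$ intervals in $(0,\gamma n)$ with the following property. Every ordered forest with $s\le n$ nodes has a representation by members of $\II$ inside every open subinterval of $(0,\gamma n)$ of length $\gamma s$.
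\end{lemma}
\begin{proof}
Let $1/\varepsilon$ be the least power of two that is at least $48\log n$. For $0\le k\le\log n$, put
\[
\gamma_k=(1-12\varepsilon)^{-k}2^{c\sqrt k},\qquad \gamma=\gamma_{\lfloor\log n\rfloor}\le\tfrac43\,2^{c\sqrt{\log n}}.
\]
Let $\II_0$ consist of the intervals $[i/4,(i+1)/4]$ with $i\in\mathbb Z$. For $k\ge1$, take the intervals $[-x,y]$ for which $x,y>0$ and $(x,y)$ is the lower left corner of a cell meeting $C_k\cap[0,2^{k+1}]^2$. Translate them by all multiples of $\varepsilon2^k$ and scale by $\gamma_k$ to obtain $\II_k$. Let $\II$ consist of the members of all the $\II_k$ that lie in $(0,\gamma n)$. Since $2^m\le2\gamma_k$, the contribution of $\II_k$, $k\ge1$, is
\[
O\Bigl(\frac{\gamma n}{\varepsilon2^k\gamma_k}\cdot m2^{k+m}\varepsilon^{-5}\Bigr)=O(\gamma n\log^7n).
\]

We show by induction on $k$ that a tree with $s$ nodes, $2^k\le s<2^{k+1}$, can be represented by $\II_0\cup\dots\cup\II_k$ in any open interval of length $\gamma_ks$. Forests are then handled by placing their trees side by side. The case $k=0$ is clear. For $k\ge1$, measure lengths in units of $\gamma_k$.

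The nodes with at least $2^k$ descendants, themselves included, form a path from the root. Traverse this path upwards. At a node $v$, create one item for each subtree rooted at a child of $v$ off the path. If the subtree has $w$ nodes and $2^i\le w<2^{i+1}$, the item has weight $w$ and length $w\gamma_i/\gamma_k$. It is a left or right item according to its position relative to the path; at the lowest node all these items are left items. Then create a left and a right item for $v$ itself, each of weight $1/2$ and length $1/8$. The total weight is $s$.

A subtree item has depth $D=k-i$, and
\[
c(\sqrt k-\sqrt i)\ge\frac{cD}{2\sqrt k}\ge\frac Dm\log\lambda .
\]
Hence $\ell\lambda^{D/m}\le(1-12\varepsilon)w$. For the other items, $3\ell=3/8\le(1-12\varepsilon)w$. Lemma~\ref{lem:route} now gives a route in $C_k$ of cost at most
\[
(1-12\varepsilon)s+10\varepsilon2^k\le s-2\varepsilon2^k.
\]

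For each node $v$ of the path, round the point reached after its items down to $(x,y)\in\frac18\mathbb Z^2$, and assign $[-x,y]$ to $v$. The two items of length $1/8$ absorb the rounding. So, on each side, the interval of $v$ exceeds that of its child on the path (or the point $0$, at the lowest node) by more than the total length of the subtree items on that side. A translation by a multiple of $\varepsilon2^k$ puts all these intervals inside the prescribed open interval. The remaining subtrees fit into the gaps by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Combine Lemmas~\ref{lem:reduction} and~\ref{lem:intervals}.
\end{proof}

The same bound follows for superpatterns of 213-avoiding permutations. The next lemma starts the recursion for Theorem~\ref{thm:short}. Its proof uses the stretched grid in the manner of~\cite{FT}.

\begin{lemma}\label{lem:base}
For every $t$ and $n\ge2$, we have $g(n)=O(n\,2^{c\sqrt{\log n}}\log^8n)$.
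\end{lemma}
\begin{proof}
Replace the endpoints of $\II$ and the numbers $0,\gamma,\ldots,n\gamma$ by their ranks $0,\ldots,M$, and put $R=M+2$. Take the points $(\alpha,R^{-\beta})$ for $[\alpha,\beta]\in\II$, and the points $(a,0)$ for the ranks $a$ of the multiples of $\gamma$. Consider two of these points with distinct abscissae and heights at most $\eta$, where $\eta>0$. The line through them stays below height $R\eta$ over $[0,M]$.

Say that a triangle $qq'p$, with corners among these points and $N^+$, \emph{covers} $(a,b)$ if $x(q)\le a$, $x(q')\ge b$, the heights of $q,q'$ are at most $R^{-b}$, and $p$ is $N^+$ or has height at least $R^{-a}$. Let $v=(\alpha,R^{-\beta})$ with $a<\alpha<\beta<b$. By the preceding observation, $qvp$, $vq'p$ and $qq'v$ are all counterclockwise, so $v$ is interior to $qq'p$. These three triangles cover $(a,\alpha)$, $(\alpha,\beta)$ and $(\beta,b)$, respectively.

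Give $q,q',p$ the labels $1,2,3$. Define a forest $\Phi(T)$ with $|T|$ nodes recursively: it consists of $\Phi(T_2)$, then a root with $\Phi(T_1)$ below it, then $\Phi(T_3)$. By induction, $T$ fits any triangle that covers an interval containing a representation of $\Phi(T)$.

Given $s_1,\ldots,s_m$, let $z_i$ be the point on the axis corresponding to $\gamma(s_1+\dots+s_i)$ for $i<m$, and to $\gamma n$ for $i=m$. By Lemma~\ref{lem:intervals}, $z_{i-1}z_iN^+$ accepts $s_i$. Scale the abscissae by $1/M$ and add the mirror image.
\end{proof}

\section{Construction of a Point Set for Short Trees}\label{sec:constr}

From now on, $t\ge4$ is a power of two. For a positive multiple $s$ of $t$, put
\[
\capa_s(j)=(s/t)\gcd(j,t).
\]
The sum of $t$ consecutive values is $O(s\log t)$. Moreover, for $1\le s'\le s$,
\begin{equation}\label{eq:ruler}
\text{any $\lceil2ts'/s\rceil$ consecutive integers include some $j$ with $\capa_s(j)\ge s'$.}
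\end{equation}
Indeed, take a multiple of the least $2^i\ge ts'/s$ with $i\ge0$.

If a triangle has corners on both sides of the $x$-axis and none on it, we call the corner that is alone on its side the \emph{apex}. The opposite side is the \emph{base}.

\subsection{Properties of Stations}

A station is a tiny cluster of points assembled from fans. The first kind serves many surrounding triangles at once, while the number of triangles affects only an additive term in its size.

\begin{lemma}[Face stations]\label{lem:face}
Let $s$ be a multiple of $t$, let $Y$ be a finite set, and let $o$ be a point. Let $\mathcal T$ be a compact family of triangles, each with $o$ in its interior and at least two corners in $Y$. Every neighborhood of $o$ contains a set of $O(\bar g(s)s\log t+t|Y|)$ points on which every member of $\mathcal T$ accepts $s$.
\end{lemma}
\begin{proof}
Choose two lines through $o$ that avoid $Y\setminus\{o\}$. By compactness, $\mathcal T$ is the union of two compact families, each with no corner on one of these lines. Treating them separately, we may assume that $o$ is the origin and that no corner lies on the $x$-axis.

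Every base subtends an angle greater than $2\theta$ at $o$, for some fixed $\theta>0$, and has an endpoint in $Y$. Rotate the rays from $o$ through the points of $Y\setminus\{o\}$ by $\pm\theta$, with $\theta$ chosen so that no resulting ray is horizontal. Let $E$ be the set of the at most $2|Y|$ vectors of the form $(\sigma,\pm1)$ opposite to these rays. A \emph{state} is a pair $(pqq',d)$, where $pqq'$ has apex $p$ and contains $o$ in its interior, $d\in E$, and the ray from $o$ opposite to $d$ meets $qq'$ at an angle of at least $\theta$ from both $q$ and $q'$. Every member of $\mathcal T$ occurs in a state, and these states form a compact set.

\emph{One stage.} Let $\mathcal S$ be a compact set of states, and let $F$ be a minimum $u$-fan. For $w>0$, let $W$ consist of the points $w^2d$, $d\in E$, and the images of $F$ under the four maps
\[
\varphi(x,y)=(\pm wx,\ \pm w^2(1+y)).
\]
Let $(pqq',d)\in\mathcal S$ and $v=w^2d$. For small $w$, uniformly in the state, $v$ is interior to $pqq'$, and $(vqq',d)$ is again a state. We claim that $vpq$ and $vpq'$ also accept $u$ on $W$.

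Consider a $t$-short tree with fewer than $u$ nodes, to be drawn in $vpq$. Follow the maximal run from its root that keeps the corners $p$ and $q$, and let $s_1,\ldots,s_m$ be the weights of its nodes. Apply the fan property to $s_1,\ldots,s_m,1$ to obtain $z_0,\ldots,z_{m+1}$. Choose the signs in $\varphi$ so that $\varphi(z_0)$ has the height of $v$, and $\varphi(z_1)$ lies on the side where $pq$ crosses the axis. Place the $i$th node at $\varphi(z_i)$.

For small $w$, these points lie in order on the horizontal line segment from $v$ to the relative interior of $pq$. So each node is interior to its triangle. As $w\to0$, the point $\varphi^{-1}(v)$ tends to $z_0$, while $\varphi^{-1}(p)$ and $\varphi^{-1}(q)$ tend to $N^+$ and $N^-$ in some order. The convergence is uniform on $\mathcal S$. By stability, all side subtrees fit. The same argument applies to $vpq'$, proving the claim.

\emph{All stages.} Perform $3t$ stages, with $u=\capa_s(j)$ in stage $j$, each within the given neighborhood. After each stage, add the new states $(vqq',d)$ to $\mathcal S$, which remains compact. The union of the sets $W$ has the stated size.

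Given a $t$-short tree with fewer than $s$ nodes, follow the maximal run from its root that keeps the base. It has at most $t$ nodes, and their weights $s_i$ satisfy $\sum_i\lceil2ts_i/s\rceil\le3t$. By \eqref{eq:ruler}, these nodes can be assigned, in order, to stages of capacity at least $s_i$. Place each at the point $v$ of its stage. Its side subtrees fit by the claim.
\end{proof}

The second kind of station holds the successive positions of one corner of a shrinking triangle.

\begin{lemma}[Corner stations]\label{lem:corner}
Let $s$ be a multiple of $t$, let $X$ be a finite set, let $o\in X$, and let $e$ be a direction. For every sufficiently small $\delta>0$, there is a set $W$ of $O(\bar g(s)s\log t+t|X|)$ points within distance $\delta$ of $o$ with the following property. For all $v_0,v_m\in X\setminus\{o\}$ and all positive integers $s_1,\ldots,s_m$ with $m\ge3$ and sum at most $s$, there are $v_1,\ldots,v_{m-1}\in W$ such that:
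\begin{enumerate}
\item[(i)] for $1<i<m$, the direction of $v_i-v_{i-1}$ is within $\delta$ of $e$;
\item[(ii)] for $1\le i\le m$, the triangle $v_{i-1}v_i\tilde x$ accepts $s_i$ on $W$ whenever $\tilde x$ is within distance $\delta$ of a point of $X\setminus l_i$.
\end{enumerate}
Here $l_1$ is the line $ov_0$, $l_m$ is the line $ov_m$, and the other $l_i$ are the line through $o$ in direction $e$.
\end{lemma}
\begin{proof}
Take $\delta$ so small that the closed $\delta$-disk around any $x\in X$ misses every possible line $l_i$ not containing $x$. Choose coordinates with $o=(0,0)$ and $e=(1,0)$. Let $F$ be a minimum $s$-fan, and put $\varphi(x,y)=(wx,w^2y)$ and $o'=(w,0)$. Fix $w>0$ so small that:
\begin{itemize}
\item $\varphi(F)$ lies within distance $\delta/2$ of $o$;
\item for every $p\in X\setminus\{o\}$, the line $o'p$ misses all the disks that $op$ misses;
\item $\varphi^{-1}$ maps the disks that miss the $x$-axis so close to $N^\pm$ that, by stability, their points can replace $N^\pm$ in the fan property.
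\end{itemize}
Apply the fan property to $s_2,\ldots,s_{m-1}$ to obtain $z_0,\ldots,z_{m-2}$. Put $v_i=\varphi(z_{i-1})$ for $1<i<m-1$, and
\[
v_1=o+\eta(o-v_0),\qquad v_{m-1}=o'+\eta(o'-v_m).
\]
By stability and compactness, a sufficiently small $\eta>0$ gives (i), and (ii) for $1<i<m$, for all choices of the data. Let $Y$ consist of $X$ and the at most $2|X|$ possible points $v_1$ and $v_{m-1}$.

The point $o$ lies in the relative interior of $v_0v_1$, and $o'$ in that of $v_{m-1}v_m$. Choose a short vector $f$ parallel to none of these finitely many edges. By compactness, if $f$ is short enough, each triangle in (ii) with $i\in\{1,m\}$ contains one of the four points $o\pm f$, $o'\pm f$ in its interior. Which one depends only on the edge and on the disk containing $\tilde x$. Each of the four resulting families is compact, and its members have two corners in $Y$. Let $W$ consist of $\varphi(F)$, the possible points $v_1$ and $v_{m-1}$, and four face stations for these families.
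\end{proof}

\subsection{The Point Set for One Level}

Let $r$ be a multiple of $t^2$, and let $L\ge40$ be a multiple of $2t$. Put $h_a=L^{-2a}$. For multiples $j$ of $t$ with $0<j<L$, define
\[
A_j^\pm=(j,\pm h_j),\quad B_j^\pm=(j+1,\pm h_j),\quad Z_j=(j,0),\quad z_j^\pm=(j+2,\pm h_j/2).
\]
Let $X\subset[0,L]\times[-1,1]$ consist of:
\begin{itemize}
\item the \emph{grid points} $(i,\pm(1-1/L)^k)$, for integers $0\le i\le L$ and $k\ge0$ with $(1-1/L)^k\ge h_L$;
\item the points $(i,0)$ for integers $0<i<L$, and all the points $A_j^\pm$, $B_j^\pm$;
\item the \emph{exit points} $o+(z_j^+-o)/L$, for $o\in\{A_j^\pm,B_j^\pm,Z_{j'}\}$ and $j<j'$.
\end{itemize}
Then $|X|=O(L^3\log L)$. The set $P$ is the union of $X$ and the following stations.

At each point $(i,0)$ with $0<i<L$, put a face station of capacity $s=\capa_r(i)$ for all triangles with corners in $X$ that contain this point in their interior. At each of $A_j^\pm$ and $B_j^\pm$, put a corner station of capacity $r$ directed towards $z_j^+$. At each $Z_j$, put a corner station of capacity $r$ directed to the left.

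All corner stations use one radius $\delta$. Since $X$ is finite, we can choose it so small that the following hold for all $o,b,b',x\in X$ and all the directions $e$ just specified.
\begin{enumerate}
\item[(P1)] If $x$ is interior to $obb'$, this remains true when the four points move by at most $\delta$.
\item[(P2)] Suppose that the ray from $o$ in direction $e$ enters the interior of $obb'$. Let $v,v'$ be within $\delta$ of $o$, with the direction of $v'-v$ within $\delta$ of $e$, and let $\tilde b,\tilde b'$ be within $\delta$ of $b,b'$. Then $v'$ is interior to $v\tilde b\tilde b'$.
\end{enumerate}
Lemmas~\ref{lem:face} and~\ref{lem:corner} give
\begin{equation}\label{eq:size}
|P|=O\bigl(\bar g(r)\,r\,(L/t)\log^2t+L^6\bigr).
\end{equation}

\section{Embedding Algorithm}\label{sec:alg}

\paragraph{Overview.}
We embed a $t$-short tree from the root downwards. Subtrees with fewer than $r$ nodes go to stations. Among the remaining nodes, a few are placed individually on grid points. The others form long segments that describe nested triangles, and these go to two or three corner stations.

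\paragraph{Invariant.}
For integers $0\le a<b\le L$, a triangle \emph{spans} $[a,b]$ if it contains $[a,b]\times\{0\}$ and its corners belong to $X$ and satisfy $|y|\ge h_a$. It then also spans every subinterval with integer endpoints. By \eqref{eq:ruler} and the face stations,
\begin{equation}\label{eq:small}
\text{a triangle spanning $[a,b]$ accepts $s\le r$ on $P$ if $b-a\ge\lceil2ts/r\rceil+1$.}
\end{equation}
We call a base corner \emph{left} or \emph{right} according to which end of the triangle's intersection with the axis lies on its edge to the apex.

\paragraph{Case 1: a single node.}

\begin{lemma}\label{lem:split}
Let $\tau$ span $[a,b]$, and let $n_1,n_2,n_3$ be positive integers with $n_1+n_2+n_3+6\le b-a$. There is a grid point $v$ interior to $\tau$ such that, for each $i$, replacing the $i$th corner by $v$ gives a triangle that spans an interval of length $n_i$. The point $v$ is on the same side of the axis as the apex of $\tau$.
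\end{lemma}
\begin{proof}
Assume that the apex $p$ is above the axis, and let $q,q'$ be the left and right base corners. Renumber so that $n_1,n_2,n_3$ are required for $pqv$, $qq'v$, $pq'v$. Put $\alpha=a+n_1+2$ and $\beta=\alpha+n_2+2$. The ray from $q$ through $(\alpha,0)$ leaves $\tau$ through $pq'$, and the ray from $q'$ through $(\beta,0)$ leaves through $pq$. As $\alpha<\beta$, they cross at an interior point $(x,y)$ with $y>0$.

The line segment from a base corner $(x_0,-\eta)$ to $(x,y)$ crosses the axis at
\[
\xi=\frac{\eta x+yx_0}{\eta+y}.
\]
Hence $|\xi-x|\le Ly/h_a$. Since $\beta-\alpha\ge3$, we get $y\ge3h_a/(2L)$. Round $x$ to the nearest integer and round $y$ down to a power of $1-1/L$. The resulting point $v$ has height at least $h_{a+1}$, so it is a grid point.

We have $|\partial\xi/\partial x|\le1$ and $|\partial\xi/\partial\ln y|\le L/4$. So rounding moves each crossing by at most $\frac12+\frac{L}{4(L-1)}<1$. Both $qv$ and $q'v$ still cross the axis inside $\tau$, and therefore $v$ is interior to $\tau$. The three new triangles span $[a+1,\alpha-1]$, $[\alpha+1,\beta-1]$ and $[\beta+1,b-1]$.
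\end{proof}

\paragraph{Case 2: a segment of nested triangles.}

\begin{lemma}\label{lem:tube}
Let $\tau$ span $[a,b]$, where $b-a\ge2t+10$. Consider a segment of total weight at most $r$ that starts at the root of a $t$-short tree. Suppose that its word uses at least two letters, each at least three times, that all first occurrences of letters precede all last occurrences, and that the first letter is not the label of the apex. Then the segment and its side subtrees can be embedded in $\tau$ on $P$ so that the remaining triangle spans an interval of length $b-a-2t-4$.
\end{lemma}
\begin{proof}
Let $j$ be the least multiple of $t$ greater than $a$, and $j'$ the greatest multiple of $t$ less than $b$. Then $j'-j\ge10$. Write $h=h_j$, $A^\pm=A_j^\pm$, $B^\pm=B_j^\pm$, $z^\pm=z_j^\pm$ and $Z=Z_{j'}$.

The corners of $\tau$ satisfy $|y|\ge L^2h$. Consider a line through a corner of $\tau$ and a point of $[0,L]\times[-h,h]$. Within the strip $|y|\le h$, its abscissa varies by at most
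\begin{equation}\label{eq:steep}
2L/(L^2-1)<1/10.
\end{equation}
In particular, $[j,j']\times[-h,h]$ is interior to $\tau$.

We first describe a nested sequence of \emph{ideal} triangles with corners in $X$. A corner moves to a \emph{target} at the first occurrence of its letter, and from there to an exit point at the last occurrence.

\emph{Targets.} Name the corners $p_1,p_2,p_3$ in order of first occurrence, where the letter of $p_3$ may be absent. Since $p_1$ is a base corner, $p_2$ and $p_3$ lie on opposite sides of the axis. Let $\sigma\in\{+,-\}$ be the side of $p_3$. The targets of $p_1,p_2,p_3$ are
\[
(Z,\,A^{-\sigma},\,B^{\sigma})\ \text{ if $p_1$ is the right base corner},\qquad
(A^{-\sigma},\,Z,\,B^{\sigma})\ \text{ otherwise}.
\]
The first target is interior to $\tau$. After that move, the part of the triangle in the strip is bounded by $p_2p_3$ and by the two edges at the first target. By \eqref{eq:steep}, the second target lies strictly between them.

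After two moves the triangle is $A^{-\sigma}Zp_3$. The point $p_3$ is on side $\sigma$ of the line $A^{-\sigma}Z$, since this line has $|y|\le Lh$ over $[0,L]$. By \eqref{eq:steep}, every point of $[j+1,j'-1]\times[-h,h]$ strictly on side $\sigma$ of that line is interior to the triangle. This includes $B^\sigma$, $z^+$ and $z^-$. If $p_3$ also moves, the triangle becomes $A^{-\sigma}B^\sigma Z$, which still has $z^\pm$ in its interior. In either case, call the triangle reached $\tau^*$.

\emph{Exits.} Each target $o$ that was used now moves to $o+(z^+-o)/L$. This point is interior to the current triangle, and $z^+$ remains interior. The final triangle $\tau'$ contains the image of $\tau^*$ under the homothety with center $z^+$ and ratio $1-1/L$. So it contains the image of $z^+z^-Z$, whose corners are
\[
z^+,\qquad\Bigl(j+2,\,-\frac h2+\frac hL\Bigr),\qquad\Bigl(j'-\frac{j'-j-2}{L},\,\frac h{2L}\Bigr).
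\]
This image meets the axis from $j+2$ to $j'-2(j'-j-2)/L\ge j'-2$. All corners of $\tau'$ satisfy $|y|\ge h/(2L)\ge h_{j+2}$. Thus $\tau'$ spans $[j+2,j'-2]$, whose length is at least $b-a-2t-4$.

Every ideal triangle contains $\tau'$, and so has $z^+$ and $(j+3,0)$ in its interior. Hence, whenever a target is a corner of an ideal triangle, the direction of its station points into the interior of that triangle.

\emph{Actual positions.} For each letter, apply Lemma~\ref{lem:corner} at its target. Take $v_0$ to be the original corner, $v_m$ the exit point, and $s_1,\ldots,s_m$ the weights of the nodes with this letter. Place the $i$th such node at $v_i$. At all times, each actual corner is within $\delta$ of the ideal one. The node is interior to its triangle by (P1) if $i\in\{1,m\}$, and by (P2) otherwise. In each case the line $l_i$ passes through one corner and the interior of the ideal triangle, so it misses the other two ideal corners. Both side subtrees therefore fit by Lemma~\ref{lem:corner}(ii). The final actual triangle is exactly $\tau'$.
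\end{proof}

\paragraph{Combining the cases.}

\begin{lemma}\label{lem:level}
There is an absolute integer constant $C_0\ge4$ such that, for $s>r$, every triangle spanning an interval of length at least $C_0ts/r$ accepts $s$ on $P$.
\end{lemma}
\begin{proof}
By \eqref{eq:small}, it suffices to consider a $t$-short tree $T$ with $r\le|T|<s$. Call a node \emph{big} if its subtree has at least $r$ nodes. The tree of big nodes has at most $s/r$ leaves, and fewer nodes with two or more big children. Its other nodes form at most $2s/r$ segments, with outgoing labels pointing to the unique big child. Cut these greedily into pieces, each a single node or of total weight at most $r$, so that two consecutive pieces weigh more than $r$. There are $O(s/r)$ pieces.

Call a word \emph{rich} if it uses at least two letters and is a concatenation of four words, each containing all of its letters. Every word on three letters splits into $O(1)$ factors that are rich or use only one letter. To see this, suppose that a word with at least two letters is not rich. Repeatedly remove the shortest prefix containing all its letters; this can be done at most three times. The remainder, and each prefix without its last letter, use fewer letters, so induction applies.

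Split the word of every piece in this way. A one-letter factor has at most $t$ nodes. So there are $O(s/r)$ rich factors, each of weight at most $r$, and $O(ts/r)$ big nodes outside them.

A rich factor can be embedded at a loss of at most $19t$ in the length of the spanned interval. Its word starts with at most $t$ copies, possibly none, of the label of the current apex. Embed these nodes by Lemma~\ref{lem:split}, which keeps the label of the apex, and embed their side subtrees by \eqref{eq:small}. A node of weight $w$ uses length at most $10+4tw/r$, for a total of at most $14t$. The removed letters lie within the first of the four words. So the rest of the factor satisfies the hypotheses on the word in Lemma~\ref{lem:tube}, and a further length of $2t+10\le5t$ suffices for it.

Charge $19t$ to each rich factor and $6$ to each other big node. Charge $\lceil2t(|T'|+1)/r\rceil+1$ to each subtree $T'$ with fewer than $r$ nodes, possibly empty, attached to one of these other big nodes. By induction from the leaves, a subtree that does not start in the middle of a rich factor fits any triangle spanning an interval as long as its total charge. The induction step is Lemma~\ref{lem:split} or the preceding paragraph. The charged subtrees are disjoint, there are $O(ts/r)$ of them, and $t\le r$. So the total charge is $O(ts/r)$.
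\end{proof}

\paragraph{The recursion.}

\begin{lemma}\label{lem:rec}
If $r$ is a multiple of $t^2$ and $K$ is a positive integer, then
\[
g(Kr)=O\bigl(\bar g(r)\,Kr\log^2t+(Kt)^6\bigr).
\]
\end{lemma}
\begin{proof}
Construct $P$ with $L=2(C_0+3)Kt$. For integers $0\le a<b\le L/2$, the triangle with corners $(2a,-1)$, $(2b,-1)$, $(0,1)$ spans $[a,b]$. The projective map
\[
\psi(x,y)=\Bigl(\frac{2x}{L(1-y)},\ \frac{1+y}{1-y}\Bigr)
\]
takes it to the triangle with corners $(2a/L,0)$, $(2b/L,0)$, $N^+$. Let $F$ consist of $\psi(P\cap\{y<1\})$, its mirror image in the $x$-axis, and the following fans. For each multiple $a$ of $t$ with $0\le a<L/2$, take two minimum $r$-fans, translated and scaled horizontally so that $[0,1]$ becomes $[2a/L,2(a+t)/L]$ and $[2a/L,1]$, respectively. By \eqref{eq:size}, $F$ has the stated size.

Given $s_1,\ldots,s_m$ with sum at most $Kr$, group consecutive terms greedily. Each group is a single term greater than $r$ or has sum at most $r$, and there are at most $2K+1$ groups. Give length $t\lceil C_0s_i/r\rceil$ to a term $s_i>r$, and length $t$ to every other group. The total is at most $(C_0K+2K+1)t\le L/2$. Lay these intervals consecutively in $[0,L/2]$, extending the last one to $L/2$, and scale by $2/L$. The large terms are served by Lemma~\ref{lem:level}, and the other groups by the $r$-fans. So $F$ is a $Kr$-fan.
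\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
For $n\ge t^{14}$, apply Lemma~\ref{lem:rec} with
\[
r=t^2\lceil n^{13/14}/t^2\rceil,\qquad K=\lceil n/r\rceil .
\]
Then $r\le2n^{13/14}\le n^{27/28}$, $n\le Kr\le2n$ and $Kt\le2n^{1/7}$. Hence
\[
g(n)/n\le C\log^2t\cdot\bar g(n^{27/28})
\]
for an absolute constant $C$. After $O(\log\log n)$ iterations, the argument of $\bar g$ is at most $t^{14}$, and $\bar g(t^{14})=2^{O(\sqrt{\log t})}$ by Lemma~\ref{lem:base}. Thus, for all $n\ge4$,
\[
g(n)\le n\,2^{O(\sqrt{\log t})}(C\log^2t)^{O(\log\log n)}
= n\,2^{O(\sqrt{\log t})}(\log n)^{O(\log\log t)}.
\]
Use this bound with $2n+1$ in place of $n$, and with the least power of two that is at least $4t+6$ in place of $t$. By Section~\ref{sec:basic}, and Lemma~\ref{lem:complete} in particular, the resulting point set is $n$-universal for both classes.
\end{proof}

\section{Conclusion}

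The constant in the exponent of the bound for planar 3-trees, and for all planar graphs, drops from $\sqrt2$ to below $5/4$. For treewidth three and bounded degree, the excess over linear size is only polylogarithmic. We do not prove that either bound is optimal. In particular, the constant $c$ comes from a restricted choice of routes and can probably be lowered. Both constructions use coordinates with many bits.

It remains open whether planar 3-trees of bounded degree have universal point sets of linear size; our recursion loses a constant factor at each of its $O(\log\log n)$ levels. It is also open whether Theorem~\ref{thm:short} extends to all planar graphs of bounded degree.

\begin{thebibliography}{11}

\bibitem{BCDE}
M.~J. Bannister, Z.~Cheng, W.~E. Devanny, and D.~Eppstein,
Superpatterns and universal point sets,
\emph{J. Graph Algorithms Appl.} {\bf 18} (2014), 177--209.

\bibitem{DDFMR}
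G.~Da~Lozzo, V.~Dujmovi\'c, F.~Frati, T.~Mchedlidze, and V.~Roselli,
Drawing planar graphs with many collinear vertices, arXiv:1606.03890.

\bibitem{FSSS}
S.~Felsner, H.~Schrezenmaier, F.~Schr\"oder, and R.~Steiner,
Linear size universal point sets for classes of planar graphs,
in: \emph{Proc. 39th Symposium on Computational Geometry}, LIPIcs 258, 2023, 31:1--31:16.

\bibitem{FPP}
H.~de~Fraysseix, J.~Pach, and R.~Pollack,
How to draw a planar graph on a grid,
\emph{Combinatorica} {\bf 10} (1990), 41--51.

\bibitem{FT}
R.~Fulek and C.~D. T\'oth,
Universal point sets for planar three-trees,
\emph{J. Discrete Algorithms} {\bf 30} (2015), 101--112; arXiv:1212.6148.

\bibitem{Gor}
T.~Gordon,
Almost linear universal point sets for planar graphs, arXiv:2609.10916, 2026.

\bibitem{JJK}
V.~Jel\'{\i}nek, E.~Jel\'{\i}nkov\'a, J.~Kratochv\'{\i}l, B.~Lidick\'y, M.~Tesa\v{r}, and T.~Vysko\v{c}il,
The planar slope number of planar partial 3-trees of bounded degree,
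\emph{Graphs Combin.} {\bf 29} (2013), 981--1005.

\bibitem{KV}
J.~Kratochv\'{\i}l and M.~Vaner,
A note on planar partial 3-trees, arXiv:1210.8113.

\bibitem{SSS}
M.~Scheucher, H.~Schrezenmaier, and R.~Steiner,
A note on universal point sets for planar graphs,
\emph{J. Graph Algorithms Appl.} {\bf 24} (2020), 247--267.

\bibitem{Sch}
W.~Schnyder,
Embedding planar graphs on the grid,
in: \emph{Proc. 1st Symposium on Discrete Algorithms}, 1990, 138--148.

\end{thebibliography}
\end{document}
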